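# Identification and Optimal Estimation of Lifetime Rank Mobility from Income Snapshots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank–rank slopes and transition matrices are meant to describe lifetime incomes, yet they are computed from a few years of data. This paper determines how accurately they can be recovered. Each family has its own income profiles and its own exposure to risk, drawn from an unknown joint distribution. Shocks may be persistent, non-Gaussian, and correlated across generations. For every pattern of missing years, the minimax error with $n$ families is $n^{-\omega/2+o(1)}$, where $\omega$ is an exponent of analytic continuation determined by the pattern. With heterogeneous levels and volatilities, serially independent shocks, and $w\ge4$ of $T$ years observed, the rate is $n^{-\arcsin(w/T)/\pi+o(1)}$. This holds even if the shock distribution is unknown within a nonparametric class. If the shocks are instead Gaussian with a known common variance, the rank–rank slope is root-$n$ estimable if and only if at least half of the years are observed.

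## 1. Introduction

How many years of income are needed to measure intergenerational mobility? The question runs from Solon (1992) to the disagreement between Chetty et al. (2014) and Mazumder (2016) over short tax panels. For the intergenerational elasticity (IGE), it is a question about covariances. Puerta-Cuartas (2026) identifies the IGE from incomplete histories under orthogonality conditions and proposes a root-$n$ estimator. That paper leaves nonlinear measures and data-scarce settings open, and explains that its method does not extend to the log of average income.

Much applied work now reports rank–rank slopes and transition matrices, which depend on the whole joint distribution of lifetime incomes. Chetverikov and Wilhelm (2023) provide inference when those incomes are observed. Nybom and Stuhler (2017) document the bias from snapshots, and Kitagawa, Nybom and Stuhler (2018) correct it under a small-variance approximation. An, Wang and Xiao (2022) identify a nonparametric mobility function. Callaway et al. (2021) identify the joint distribution under classical errors and linear quantile models, and estimate it with a parametric copula. To my knowledge, the best attainable accuracy for lifetime rank mobility was unknown, even with serially independent Gaussian shocks.

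This paper finds the optimal rate in a broad class of income processes. Families differ in their profiles, a central source of life-cycle bias (Haider and Solon, 2006). They also differ in risk, as in Browning, Ejrnæs and Alvarez (2010) and Gu and Koenker (2017). No parametric form or smoothness is imposed on this heterogeneity or on its transmission.

There are three main results.

1. **Every sampling design has an exact exponent** (Theorem 1). The rank–rank slope, the copula, and the joint distribution of permanent incomes share one minimax exponent. A second exponent governs the law of the complete income paths, and so covers nonlinear definitions of lifetime income. A single estimator attains both.
2. **With one risk parameter per person, the exponent is an arcsine** (Theorem 2). In the leading case the rate is $n^{-\arcsin(w/T)/\pi+o(1)}$, and for $w\ge4$ the shock distribution need not be known.
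3. **With common Gaussian risk, there is a sharp threshold for root-$n$ estimation** (Theorem 3). The noise variance of the best snapshot proxy must be at most twice the variance of the lifetime average shock.

Identification of latent heterogeneity in short panels is well studied (Arellano and Bonhomme, 2012; Arellano, Blundell and Bonhomme, 2017), but recovering a latent distribution under Gaussian noise is logarithmically slow (Fan, 1991). Polynomial rates arise here because lifetime income contains its own shocks, so only part of the noise must be removed. For densities under a common noise variance this effect is known; see Kim and Sen (2026). Faster rates for quadratic functionals in deconvolution appear in Butucea (2007).

The proofs use several earlier ideas. Minimax rates were linked to moduli of continuity by Donoho and Liu (1991), and such moduli were evaluated by complex analysis by Polyanskiy and Wu (2019). Brown and Grabovsky (2024) found the arcsine exponent for deterministic extrapolation of completely monotone functions. The contribution here is an exact reduction of the panel problem to analytic continuation in several variables. Its main step turns any bounded analytic function that is hard to extrapolate into two populations with identical marginal distributions of permanent income, nearly identical snapshots, and different mobility.

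Section 2 shows that orthogonality conditions do not identify rank mobility. Section 3 gives the results, Section 4 evaluates the exponents, and Section 5 concludes. Proofs are in the appendices.

## 2. Rank Mobility and the Limits of Orthogonality Conditions

Let $Y=(Y_f',Y_c')'\in\mathbb R^{2T}$ collect the log annual incomes of a father and a child. Permanent income is $Y_g^P=T^{-1}\sum_sY_{gs}$ for $g\in\{f,c\}$, with distribution function $F_g$. Write $Y^P=(Y_f^P,Y_c^P)'=LY$. The copula and the rank–rank slope are

$$
\mathcal C(r)=\Pr\{F_f(Y_f^P)\le r_1,\ F_c(Y_c^P)\le r_2\},
$$

$$
\rho=12\int_{[0,1]^2}\mathcal C(r)\,dr-3
=3\,\mathbb E\big[\operatorname{sgn}(Y^P_{f,1}-Y^P_{f,2})\operatorname{sgn}(Y^P_{c,1}-Y^P_{c,3})\big],
\tag{1}
$$

where 1, 2, 3 index independent families. Transition probabilities are linear combinations of values of $\mathcal C$. For example, the chance of rising from the bottom to the top quintile is $1-5\,\mathcal C(0.2,0.8)$.

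**Proposition 1.** *Suppose $T\ge2$, incomes are missing completely at random, and no father is observed at all $T$ ages. There are two laws of $Y$, each with uncorrelated coordinates, that generate the same observed data and different values of $\rho$.*

Some restriction on income dynamics beyond second moments is therefore necessary.

## 3. Identification, Estimation, and Inference with Incomplete Data

### 3.1 Nonparametric Identification

**Assumption 1-HR (Income Process with Heterogeneous Risk).** Each family has an unobserved type $\tau=(a,v)\in\mathbb R^p\times[1,\infty)^q$ with unknown distribution $G$, and

$$
\mathbb E[e^{it'Y}\mid\tau]=\exp\{it'Ba-v'\psi(t)\},\qquad t\in\mathbb R^{2T},
$$

where $B$ and $\psi=(\psi_1,\dots,\psi_q)'$ are known. In addition:

1. The column space of $B$ contains the indicator vectors $\iota_f,\iota_c$ of the two generations.
2. Each $e^{-\psi_j}$ is the characteristic function of a mean-zero, infinitely divisible vector with a finite exponential moment. The Gaussian part of $\sum_j\psi_j$ is nonsingular.
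3. $G$ belongs to $\mathcal G=\{G:\mathbb E_G\exp(|\tau|^{1/2})\le M\}$, where $M>\exp(|\tau_0|^{1/2})$ and $\tau_0=(0,\mathbf 1)$.

The vector $Ba$ contains the family's age profiles. Each $\psi_j$ describes one kind of risk, such as transitory noise, an autoregression, a random walk, or rare large losses. Its intensity $v_j$ is family specific and bounded away from zero, with the bound normalized to one. Levels, growth rates, and intensities may be arbitrarily dependent within and across generations.

**Assumption 2-HR (Missing at Random).** The data are $n$ independent copies of $(X,D,Y_D)$, where $X$ contains covariates and $D$ is the set of observed coordinates. The set $D$ takes values in a collection $\mathcal D$, and $D\perp Y\mid X$. The probabilities $\pi_d(X)=\Pr(D=d\mid X)$, $d\in\mathcal D$, are known and bounded away from zero. The law of $X$ given $Y$ is unrestricted.

The collection $\mathcal D$ may contain a single pattern, so some ages may never be observed.

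Let $\varphi_G$ be the characteristic function of $Y$. Call $h\in\mathbb R^{2T}$ *observable* if it is supported on some $d\in\mathcal D$. The data identify $\varphi_G(h)$ at such $h$. Define

$$
E(t)=\{\psi(h):h\text{ observable},\ B'h=B't\}.
$$

This set lists the risk exposures of all observable income combinations that have the same conditional mean as $t'Y$. Let $\mathcal A$ be the set of functions that are continuous on $\{z\in\mathbb C^q:\operatorname{Re}z_j\ge0\text{ for all }j\}$, holomorphic in its interior, and bounded in modulus by one.

**Definition (Continuation exponent).** Let $\omega(t)$ be the largest number in $[0,1]$ such that, for all $F\in\mathcal A$ and $\delta\in(0,1)$,

$$
|F|\le\delta\text{ on }E(t)\quad\Longrightarrow\quad |F(\psi(t))|\le\delta^{\omega(t)}.
$$

Set $\omega_P=\inf_{u\in\mathbb R^2}\omega(L'u)$ and $\omega_Y=\inf_{t\in\mathbb R^{2T}}\omega(t)$.

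This is the exponent in the classical two-constants inequality, a several-variable analogue of harmonic measure. It does not involve $G$ or $n$.

For two type distributions, the function $F(z)=\frac12\int e^{it'Ba-v'z}\,d(G-\tilde G)$ lies in $\mathcal A$. Hence

$$
|\varphi_G-\varphi_{\tilde G}|\le2\delta\text{ at all observable }h
\quad\Longrightarrow\quad
|\varphi_G(t)-\varphi_{\tilde G}(t)|\le2\delta^{\omega(t)}.
\tag{2}
$$

In particular, the whole law of $Y$ is identified when $\omega_Y>0$.

Call the model *separable* if $B=\operatorname{diag}(B_f,B_c)$ and each kind of shock affects only one generation. Types remain arbitrarily dependent across generations. For a pattern $d=d_f\cup d_c$, a *contrast* is a vector $e_g$ supported on $d_g$ with $B_g'e_g=0$.

**Proposition 2.** *Consider a separable model with Gaussian shocks. Let $\Sigma_j$, $j\in J_g$, be the positive definite covariance matrices of the shocks to generation $g$. Suppose that for some $d\in\mathcal D$ and each $g$ there is a contrast $e_g$ such that the rows $d_g$ of $[\,B_g,\ (\Sigma_je_g)_{j\in J_g}]$ have full column rank. Then $\omega_Y>0$.*

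For example, let each person have their own level, growth rate, transitory variance, and random-walk variance. Four consecutive years per person suffice. Indeed, take $e_g$ to be the first of the two second differences. Its covariances with the two second differences are $(6,-4)$ for transitory shocks and $(2,-1)$ for the random walk, and these vectors are linearly independent.

### 3.2 Optimal Estimation

For $h$ supported on $d$, let

$$
\hat\varphi_d(h)=\frac1n\sum_{l=1}^n\frac{1\{D_l=d\}}{\pi_d(X_l)}e^{ih'Y_l}.
$$

Let $\hat G\in\mathcal G$ minimize, to within $1/n$, the convex criterion

$$
\max_{d\in\mathcal D}\ \sup_{|h|\le\log n}|\hat\varphi_d(h)-\varphi_G(h)|.
\tag{3}
$$

Estimate each mobility measure by its value under $\hat G$. The *minimax risk* is the infimum over all estimators of the worst-case expected error.

**Theorem 1 (Minimax Rate).** *Under Assumptions 1-HR and 2-HR, the minimax risk is*

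$$
n^{-\omega_P/2+o(1)}
$$

*for each of the following: $\rho$; $\mathcal C(r)$ at any fixed $r\in(0,1)^2$; and the law of $Y^P$ in total variation. For the law of $Y$ in total variation it is $n^{-\omega_Y/2+o(1)}$. The plug-in estimators attain these rates, with a power of $\log n$ in place of $n^{o(1)}$.*

Thus, at the level of exponents, the rank–rank slope is as hard to estimate as the entire joint distribution of permanent incomes.

**Corollary 1.** *The plug-in estimator has risk at most $n^{-\omega_Y/2+o(1)}$ for the rank–rank slope and transition probabilities based on any continuously distributed index of lifetime income. The same bound holds for the IGE based on $\log(T^{-1}\sum_se^{Y_{gs}})$.*

The upper bounds also allow $B$ and $\psi$ to depend on an unknown parameter $\vartheta$, such as an autoregressive coefficient. It suffices that:

- Assumption 1-HR holds uniformly in $\vartheta$;
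- $B$ and $\psi(t)/(1+|t|^2)$ are uniformly Lipschitz in $\vartheta$; and
- a preliminary estimator has uniform mean error $O(n^{-1/2})$.

### 3.3 The Arcsine Law

**Assumption 3-HR (One Risk Parameter per Person).** The model is separable, with one symmetric shock process per generation, so $\psi(t)=(\psi_f(t_f),\psi_c(t_c))'$ is real. There is a single pattern $d$. The rows $d_g$ of $B_g$ have full column rank and outnumber its columns.

Define

$$
\kappa_g(t)=\frac{\psi_g(t_g)}{\min\{\psi_g(h):h\text{ supported on }d_g,\ B_g'h=B_g't_g\}},
$$

with $\kappa_g(t)=\infty$ when the denominator is zero.

The *level model* is the case $Y_{gs}=a_g+\varepsilon_{gs}$, with shocks i.i.d. over ages given the type and $w$ years observed per person. There $\psi_g(t_g)=\sum_s\phi_g(t_{gs})$ for a scalar exponent $\phi_g$.

Fix a small $c_0>0$. Let $\Psi$ be the class of exponents $\phi$ of symmetric infinitely divisible variables $\varepsilon$ with $\mathbb Ee^{c_0|\varepsilon|}\le1/c_0$ such that, on $(0,\infty)$, $\phi$ is strictly increasing and $\phi(x)/x^2$ is nonincreasing and at least $c_0$. This infinite-dimensional class includes Gaussian shocks and their sums with Laplace shocks or with compound Poisson normal jumps.

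**Theorem 2 (Arcsine Law).** *Let Assumptions 1-HR to 3-HR hold.*

*(i) For every $t$, $\ \omega(t)=\frac2\pi\arcsin\min\{\kappa_f(t),\kappa_c(t),1\}$. Moreover, $\omega_Y>0$.*

*(ii) In the level model with $\phi_f,\phi_c\in\Psi$ and $2\le w\le T$, the minimax risk for $\rho$, $\mathcal C(r)$, and the law of $Y^P$ is*

$$
n^{-\arcsin(w/T)/\pi+o(1)}.
$$

*If the shocks are Gaussian or $w$ divides $T$, this is also the rate for the law of $Y$.*

*(iii) If $w\ge4$, the rate for $\rho$, $\mathcal C(r)$, and the law of $Y^P$ is unchanged when $\phi_f,\phi_c\in\Psi$ are unknown. It is attained by minimizing (3) jointly over $G$, $\phi_f$, and $\phi_c$.*

### 3.4 Closed-Form Estimation and Root-$n$ Inference

For the rest of this section, Assumption 3-HR holds with Gaussian shocks, which may be serially correlated in any known way. Let $m_g=\mathbb E[Y_g^P\mid\tau]$, and let $Z_g$ be its generalized least squares estimate from the observed years. Write

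$$
\operatorname{Var}(Y_g^P\mid\tau)=v_gV_g^P,\qquad
\operatorname{Var}(Z_g\mid\tau)=v_gV_g,\qquad
\kappa=\min_g\frac{V_g^P}{V_g}.
$$

By Theorem 2, $\omega_P=\frac2\pi\arcsin\min(\kappa,1)$. Let $Q_g=e_g'Y_g$ be a contrast scaled to have conditional variance $v_g$. It is conditionally independent of $Z_g$. The IGE equals

$$
\frac{\operatorname{Cov}(Z_f,Z_c)}{\operatorname{Var}(Z_f)-(V_f-V_f^P)\,\mathbb EQ_f^2},
$$

so it is root-$n$ estimable for every $\kappa$. The slower rates above are a cost of using ranks.

Suppose $\kappa<1$. For $s\ge1$, let $\hat\rho(s)$ be the U-statistic version of the last expression in (1), computed from the noisier proxies

$$
Z_g+(sV_g^P/\kappa-V_g)^{1/2}Q_g.
$$

With $\beta=\arccos\kappa$ and $A=(\log n)/\pi$, define

$$
\hat\rho=\int_{\mathbb R}\hat\rho(\cosh y)\operatorname{Re}K(y-i\beta)\,dy,
\qquad K(z)=e^{-z^2}\frac{\sin Az}{\pi z}.
$$

Adding noise and extrapolating back is the SIMEX idea of Cook and Stefanski (1994). Devanarayan and Stefanski (2002) draw the noise from within-person contrasts. The weights above make the extrapolation attain the optimal exponent.

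**Proposition 3.** *Let $\kappa<1$. There is a constant $C_\kappa$ such that, for every $n\ge3$, $\alpha\in(0,1)$, and every type distribution with $v_f,v_c>0$,*

$$
\Pr\Big\{|\hat\rho-\rho|>C_\kappa\sqrt{\log(2/\alpha)}\;n^{-\arcsin(\kappa)/\pi}\Big\}\le\alpha .
$$

No moment condition or lower bound on volatility is needed here.

Now suppose that risk is common, so $v_f=v_c=1$. For integers $j\ge0$, set

$$
K_{g,j}(x)=\frac2\pi\int_{\sqrt{j/V_g}}^{\sqrt{(j+1)/V_g}}e^{(V_g-V_g^P)u^2}\,\frac{\sin ux}{u}\,du .
$$

Let $\tilde\rho$ be the U-statistic with kernel

$$
3\sum_{j+k\le\log n}K_{f,j}(Z_{f,1}-Z_{f,2})\,K_{c,k}(Z_{c,1}-Z_{c,3}).
$$

**Theorem 3 (Root-$n$ Threshold).** *Let $v_f=v_c=1$, with the distribution of $a$ unrestricted.*

*(i) $\sup_G\mathbb E|\tilde\rho-\rho|\le Cn^{-\min(\kappa,1/2)}$.*

*(ii) If $\kappa\ge1/2$, then $\sqrt n(\tilde\rho-\rho)$ converges to a centered normal law for every $G$.*

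*(iii) If $\kappa<1/2$, the minimax risk is $n^{-\kappa+o(1)}$.*

*Hence uniform root-$n$ estimation is possible if and only if $\kappa\ge1/2$. In the level model, this means $w\ge T/2$.*

## 4. Numerical Illustration

The table reports the exponent $b$ in the optimal rate $n^{-b}$ for the rank–rank slope. It uses $T=30$, heterogeneous levels, stationary Gaussian shocks, and $w$ consecutive observed years. The entries are evaluations of the formulas above.

| Shocks | Risk | $w=3$ | $w=5$ | $w=10$ | $w=15$ |
|---|---|---|---|---|---|
| Independent | Heterogeneous | 0.03 | 0.05 | 0.11 | 0.17 |
| Independent | Common | 0.10 | 0.17 | 0.33 | 0.50 |
| AR(1), coefficient 0.9 | Heterogeneous | 0.16 | 0.18 | 0.23 | 0.28 |
| AR(1), coefficient 0.9 | Common | 0.49 | 0.50 | 0.50 | 0.50 |

Persistence raises the exponent because more of a persistent shock survives in lifetime income. Heterogeneity in risk lowers it sharply.

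## 5. Conclusions

A few years of income can identify the joint distribution of lifetime incomes while determining it only slowly. For the IGE, the number of observed years affects the variance of a root-$n$ estimator. For rank mobility, it determines the rate of convergence.

The results have limits. The income model is not nested with the orthogonality conditions of Puerta-Cuartas (2026): it allows unobserved permanent heterogeneity and unobserved ages, but restricts the dynamics and excludes nonlinear persistence. Fully unknown shock distributions are treated only in the level model. The rates are worst-case rates, and those in Theorems 1 and 2 use the absence of an upper bound on volatility. Constants have not been optimized, and finite-sample performance has not been studied.

## References

An, Y., L. Wang and R. Xiao (2022). A nonparametric nonclassical measurement error approach to estimating intergenerational mobility elasticities. *J. Bus. Econ. Statist.* 40.

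Arellano, M., R. Blundell and S. Bonhomme (2017). Earnings and consumption dynamics: A nonlinear panel data framework. *Econometrica* 85.

Arellano, M. and S. Bonhomme (2012). Identifying distributional characteristics in random coefficients panel data models. *Rev. Econ. Stud.* 79.

Brown, H. and Y. Grabovsky (2024). On feasibility of extrapolation of completely monotone functions. arXiv:2401.15178.

Browning, M., M. Ejrnæs and J. Alvarez (2010). Modelling income processes with lots of heterogeneity. *Rev. Econ. Stud.* 77.

Butucea, C. (2007). Goodness-of-fit testing and quadratic functional estimation from indirect observations. *Ann. Statist.* 35.

Callaway, B., T. Li, I. Murtazashvili and E. Tsyawo (2021). Distributional effects with two-sided measurement error. arXiv:2107.09235.

Chetty, R., N. Hendren, P. Kline and E. Saez (2014). Where is the land of opportunity? *Q. J. Econ.* 129.

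Chetverikov, D. and D. Wilhelm (2023). Inference for rank-rank regressions. arXiv:2310.15512.

Cook, J. and L. Stefanski (1994). Simulation-extrapolation estimation in parametric measurement error models. *JASA* 89.

Devanarayan, V. and L. Stefanski (2002). Empirical simulation extrapolation for measurement error models with replicate measurements. *Statist. Probab. Lett.* 59.

Donoho, D. and R. Liu (1991). Geometrizing rates of convergence, II. *Ann. Statist.* 19.

Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* 19.

Gu, J. and R. Koenker (2017). Unobserved heterogeneity in income dynamics. *J. Bus. Econ. Statist.* 35.

Haider, S. and G. Solon (2006). Life-cycle variation in the association between current and lifetime earnings. *Amer. Econ. Rev.* 96.

Kim, T. and B. Sen (2026). Empirical Bayes estimation and inference via smooth nonparametric maximum likelihood. arXiv:2603.27843.

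Kitagawa, T., M. Nybom and J. Stuhler (2018). Measurement error and rank correlations. cemmap CWP28/18.

Mazumder, B. (2016). Estimating the intergenerational elasticity and rank association in the United States. In *Inequality: Causes and Consequences*.

Nybom, M. and J. Stuhler (2017). Biases in standard measures of intergenerational income dependence. *J. Hum. Resour.* 52.

Polyanskiy, Y. and Y. Wu (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Puerta-Cuartas, A. (2026). Identification and estimation of intergenerational income mobility measures. arXiv:2609.04994.

Solon, G. (1992). Intergenerational income mobility in the United States. *Amer. Econ. Rev.* 82.

## Appendix A: The Minimax Rate

Positive constants $c,C$ may change from line to line. They do not depend on $n$, $k$, or $G$.

Both lower bounds use Le Cam's two-point lemma: if two one-observation laws have $\chi^2$ divergence $O(1/n)$, the minimax risk is at least a constant times the distance between their parameter values.

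Assumption 1-HR gives, for all sufficiently small $\lambda>0$,

$$
\mathbb E[e^{\lambda|Y|}\mid\tau]\le Ce^{C\lambda|\tau|},\qquad
\Pr(|Y|>x)\le Ce^{-c\sqrt x},\qquad
|\varphi_G(t)|\le e^{-c|t|^2}.
\tag{A1}
$$

For the first bound, dominate $|Y|$ by the maximum of $\sigma'Y$ over sign vectors $\sigma$, and note that each shock's cumulant generating function is $O(\lambda)$ at $\lambda\sigma$. The second follows by splitting on the event $|\tau|\le cx$. The third follows from $v_j\ge1$ and $\sum_j\operatorname{Re}\psi_j(t)\ge c|t|^2$.

### A.1 Upper Bounds in Theorem 1 and Corollary 1

The summands of $\hat\varphi_d(h)$ are bounded and have mean $\varphi_G(h)$. Their Lipschitz constants in $h$ have bounded expectation. Hoeffding's inequality on a grid of mesh $1/n$ shows that criterion (3) at the true $G$ has expectation $O(\sqrt{\log n/n})$. By the triangle inequality, and by (A1) for $|h|>\log n$,

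$$
\epsilon_n:=\frac1n+\sup_{h\text{ observable}}|\varphi_{\hat G}(h)-\varphi_G(h)|
\quad\text{satisfies}\quad
\mathbb E\epsilon_n\le C\sqrt{\frac{\log n}{n}}.
$$

By (2), the two characteristic functions of $Y^P$ differ everywhere by at most $C\epsilon_n^{\omega_P}$. Fourier inversion, split at $|u|=\log n$, bounds the difference of their densities by $C\epsilon_n^{\omega_P}\log^2n$. Integrate over the ball of radius $\log^3n$. By (A1), the mass outside it is $O(1/n)$. Jensen's inequality now gives the total variation bound. The same argument in dimension $2T$ applies to $Y$.

By (1), $\rho$ is Lipschitz in total variation. So is $\mathcal C(r)$, because copulas are 1-Lipschitz in each argument. This applies to any continuously distributed lifetime index.

The log of average income is bounded in modulus by $|Y|$. Truncation at $\log^3n$ therefore transfers the bound to its first and second moments. Its variance is bounded below, because $Y$ contains an independent Gaussian multiple of $\iota_f$ with fixed variance. This proves Corollary 1.

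Finally, replacing $\vartheta$ by $\hat\vartheta$ changes $\varphi_G(t)$ by at most $C(1+|t|^2)|\hat\vartheta-\vartheta|$, uniformly over $\mathcal G$. Only $|t|\le\log n$ matters. Applying (2) at the true $\vartheta$ thus costs a further power of $\log n$. ∎

### A.2 Lower Bounds in Theorem 1

Fix $\omega'>\omega_P$, or $\omega'>\omega_Y$ for the law of $Y$. There are $t$, $F_0\in\mathcal A$, and $\delta\in(0,1)$ such that

$$
\sup_{E(t)}|F_0|<\delta,\qquad |F_0(\psi(t))|>\delta^{\omega'},
\tag{A2}
$$

with $t=L'u$ in the first case. For $\omega'\le1$ this follows from the definition, after slightly enlarging $\delta$. For $\omega'>1$, take $F_0$ constant. A supremum over the empty set is zero.

**Step 1: Localization.** Put

$$
F(z)=F_0(z+\epsilon\mathbf 1)\exp\{-\epsilon_1\mathbf 1'(z+\epsilon\mathbf 1)\}.
$$

Choose $\epsilon_1>0$ small enough to preserve (A2) at $\epsilon=0$. Since $|F(\psi(h))|\le e^{-c\epsilon_1|h|^2}$, the function $F(\psi(h))$ converges uniformly in $h$ as $\epsilon\downarrow0$. Thus (A2) holds for $F$ with some $\epsilon\in(0,1)$. This $F$ is holomorphic and bounded by one on $\{\operatorname{Re}z_j>-\epsilon\}$.

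Let $\xi=B't$ and

$$
f(h)=F(\psi(h))\exp\{-R|B'h-\xi|^2/2\}.
$$

The observable $h$ with $|F(\psi(h))|\ge\delta$ form a compact set on which $B'h\ne\xi$. For large $R$, therefore,

$$
|f(h)|\le\delta\text{ at every observable }h,\qquad |f(t)|>\delta^{\omega'}.
$$

Keeping $f$ fixed, move $t$ slightly so that $u_1=t'\iota_f$ and $u_2=t'\iota_c$ are both nonzero. In the first case, do so within the range of $L'$, so that still $t=L'u$.

**Step 2: A perturbation of the type distribution.** For each integer $k\ge1$,

$$
F(z)^k\prod_j(1+z_j)^{-2}=\int_{\mathbb R_+^q}e^{-z'x}r_k(x)\,dx,
\qquad |r_k(x)|\le Ce^{-\epsilon\mathbf 1'x/2}.
$$

To see this, define $r_k$ by the absolutely convergent inverse Laplace integral. Moving the $j$th contour to $+\infty$ shows that $r_k(x)=0$ if $x_j<0$. Moving all contours to $\operatorname{Re}z_j=-\epsilon/2$ gives the bound.

Define a complex measure on types by

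$$
\mu_k(da,dv)=e^{-i\xi'a}\,N(0,kRI_p)(da)\;r_k(v-\mathbf 1)\,dv.
$$

The measure it induces on $Y$ has Fourier transform

$$
\varphi_{\mu_k}(h)=f(h)^ke^{-\mathbf 1'\psi(h)}\prod_j(1+\psi_j(h))^{-2}.
$$

For $b\in\mathbb R^2$, let $S_b$ translate $a$, linearly in $b$, so that $Y$ moves by $b_1\iota_f+b_2\iota_c$. Set

$$
\Delta=\Delta_{k,b}=S_b\,(I-S_{(\pi/u_1,0)})(I-S_{(0,\pi/u_2)})\,\mu_k .
$$

The two differences multiply the transform by $(1-e^{i\pi h'\iota_f/u_1})(1-e^{i\pi h'\iota_c/u_2})$, which equals 4 at $h=t$. Hence $\Delta$ has total mass zero, and the measure it induces on $Y^P$ has *both marginals zero*. Also,

$$
|\varphi_\Delta(h)|\le4\delta^ke^{-c|h|^2}\text{ for observable }h,\qquad
|\varphi_\Delta(t)|\ge c\,\delta^{\omega'k}.
\tag{A3}
$$

Restrict $b$ to $|b|\le K_0k$, where $K_0$ is fixed in Step 5. By (A1), for some $\lambda>0$,

$$
\int\mathbb E[e^{\lambda|Y|}\mid\tau]\,d|\Delta|\le e^{Ck}.
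\tag{A4}
$$

**Step 3: Two admissible populations.** Let $W$ be the distribution on types with density proportional to $\exp(-|\tau|^{0.6})$. Let $G_\eta$ put mass $1-\eta$ at $\tau_0$ and weight $\eta$ on $W$. Fix $\eta_0>0$ so small that the moment constraint is slack for $\eta\in\{\eta_0,2\eta_0,3\eta_0\}$. Only these three values are used.

The Gaussian decay in $a$ and the exponential decay in $v$ give $d|\Delta|/dW\le e^{Ck^{0.6}}$. Put $\gamma_k=e^{-k^{0.7}}$ and

$$
G'=G_\eta+\gamma_k\tilde\Delta,\qquad \tilde\Delta\in\{\operatorname{Re}\Delta,\operatorname{Im}\Delta\}.
$$

Then $dG'/dG_\eta\to1$ uniformly, so $G'\in\mathcal G$ for large $k$.

**Step 4: The snapshots are nearly identical.** Let $p_d$ and $\dot p_d$ be the densities of $Y_d$ induced by $G_\eta$ and $\gamma_k\tilde\Delta$. For large $k$ we have $|\dot p_d|\le p_d$. By (A3) and Plancherel's identity, $\int\dot p_d^2\le C\delta^{2k}$. By (A4), there is $K_1$ such that

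$$
\int_{|y|>K_1k}\frac{\dot p_d^2}{p_d}\le\int_{|y|>K_1k}|\dot p_d|\le\delta^{2k}.
$$

Types with $|a|\le1$ and $v\in[k^{3/2},k^{3/2}+1]^q$ have $W$-mass at least $e^{-Ck^{0.9}}$. Given such a type, $Y$ is the sum of an $N(0,ck^{3/2}I)$ vector and an independent vector with second moment $O(k^{3/2})$. The conditional density of $Y_d$ is therefore at least $e^{-C\sqrt k}$ on $|y|\le K_1k$. Thus $p_d\ge e^{-Ck^{0.9}}$ there, and

$$
\int\frac{\dot p_d^2}{p_d}\le\delta^{2k}e^{Ck^{0.9}}.
$$

Take $X$ independent of $Y$. The same bound then holds for the $\chi^2$ divergence of one observation. Choose the smallest $k$ for which it is at most $1/n$. Then $\delta^k=n^{-1/2+o(1)}$ and $\gamma_k=n^{-o(1)}$.

**Step 5: Mobility differs.** By (A3), one choice of $\tilde\Delta$ separates the target laws in total variation by at least $c\gamma_k\delta^{\omega'k}=n^{-\omega'/2+o(1)}$.

For the rank measures, let $H(x)$ be the mass that $\Delta_{k,0}$ induces on $\{Y^P\le x\}$. Since both marginals vanish, $H(x)$ is, up to sign, the mass of any of the four quadrants with corner $x$. Use a quadrant facing away from the origin, and (A4) with $b=0$, to obtain the first statement below. The second follows by integration by parts:

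$$
|H(x)|\le e^{Ck-c|x|},\qquad
\int H(x)e^{iu'x}\,dx=-\frac{\varphi_{\Delta_{k,0}}(t)}{u_1u_2}.
$$

Let $\nu$ be a fixed probability measure with an exponential moment whose characteristic function is nonzero at $u$. The function $J_\nu(b)=\int H(x-b)\,\nu(dx)$ is bounded by $e^{Ck-c|b|}$. Its Fourier transform at $-u$ has modulus at least $c\delta^{\omega'k}$. For $K_0$ large, the region $|b|>K_0k$ contributes less than half of this. Therefore

$$
|J_\nu(b)|\ge ck^{-2}\delta^{\omega'k}\quad\text{for some }|b|\le K_0k.
\tag{A5}
$$

The populations $G_\eta$ and $G'$ have the same marginal quantiles $x^*$ at $r$. Their values of $\mathcal C(r)$ differ by the real or imaginary part of $\gamma_kH(x^*-b)$. Apply (A5) with $\nu$ the point mass at $x^*$.

Next let $\nu_\eta$ be the product of the marginals of $Y^P$ under $G_\eta$. By (1), the two values of $\rho$ differ by the real or imaginary part of $12\gamma_kJ_{\nu_\eta}(b)$. The measure $\nu_0$ is infinitely divisible, so its characteristic function has no zeros and (A5) applies to it. Because $J_{\nu_\eta}$ is quadratic in $\eta$,

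$$
J_{\nu_0}=3J_{\nu_{\eta_0}}-3J_{\nu_{2\eta_0}}+J_{\nu_{3\eta_0}}.
$$

One of the three values of $\eta$ thus retains at least one seventh of the bound in (A5).

In every case the separation is at least $n^{-\omega'/2+o(1)}$. Apply Le Cam's lemma and let $\omega'$ decrease to $\omega_P$ or $\omega_Y$. ∎

## Appendix B: Identification and Explicit Rates

### B.1 Proof of Proposition 1

Let the first law be $N(0,I)$. Give the second the relative density

$$
1+\operatorname{sgn}(Y_c^P)\prod_{s=1}^Tb_s(Y_{fs}),
$$

where $|b_s|\le1$ and each $b_s$ has standard normal mean zero. Integrating out the child, or any one parental year, removes the perturbation. The observed laws, the covariances, and the marginals of $Y^P$ therefore agree.

The change in $\rho$ is a positive multiple of $\mathbb E[F_f(Y_f^P)\prod_sb_s(Y_{fs})]$. Suppose this vanished for all choices of the $b_s$. Concentrating each $b_s$ near two points would show that every $T$th-order mixed difference of $F_f(T^{-1}\sum_sy_s)$ vanishes. The normal distribution function would then be a polynomial, a contradiction. ∎

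### B.2 Proof of Proposition 2

Additional patterns can only increase $\omega(t)$, so keep only $d$. Multiplying $t_g$ by a positive number rescales the corresponding coordinates of $\psi(t)$ and $E(t)$ equally, and leaves $\omega(t)$ unchanged. We may therefore assume $|t_g|\in\{0,1\}$. If $t_g=0$, take $h_g=0$ and drop those coordinates. The restriction of $F\in\mathcal A$ to this boundary face is holomorphic in the other variables, as a locally uniform limit.

For $|t_g|=1$, let $Ht_g$ be a linear solution of $B_g'h=B_g't_g$ supported on $d_g$. On the space of contrasts, consider the quadratic map

$$
x\mapsto\big(\psi_j(Ht_g+\lambda e_g+x)\big)_{j\in J_g}.
$$

As $\lambda\to\infty$, its derivative at zero divided by $\lambda$ converges uniformly in $t_g$ to $x\mapsto(x'\Sigma_je_g)_j$. The rank condition makes this limit onto. Fix a large $\lambda$. The second derivative does not depend on $t_g$, so the inverse function theorem shows that $E(t)$ contains a cube of fixed side length. These cubes and the points $\psi(t)$ lie in a fixed compact subset of the positive orthant.

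The one-variable two-constants theorem says that a holomorphic function bounded by one on the right half-plane, and by $\delta$ on an interval, is bounded at $z$ by $\delta$ raised to the harmonic measure of the interval at $z$. Here these harmonic measures are at least some $\omega_0>0$. Applying the theorem one coordinate at a time gives $\omega(t)\ge\omega_0^q$. ∎

### B.3 Proof of Theorem 2

**Part (i).** Let $b_g$ be the denominator of $\kappa_g(t)$. The function $\psi_g$ is continuous and coercive on an affine space of positive dimension, so $E(t)=[b_f,\infty)\times[b_c,\infty)$. Put $\kappa=\min\{\kappa_f(t),\kappa_c(t),1\}$ and $\beta=\arccos\kappa$. The ray $\{s\psi(t)/\kappa:s\ge1\}$ lies in $E(t)$.

Suppose $F\in\mathcal A$ is bounded by $\delta$ on this ray. The function $y\mapsto F(\psi(t)\cosh(y)/\kappa)$ is bounded by one on $0\le\operatorname{Im}y\le\pi/2$ and by $\delta$ on the real line. The three-lines theorem at $y=i\beta$ gives

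$$
|F(\psi(t))|\le\delta^{1-2\beta/\pi}=\delta^{(2/\pi)\arcsin\kappa}.
\tag{B1}
$$

For the converse, suppose $\kappa=\kappa_g(t)<1$. Since $\cos(Ay)$ is even in $y$, the formula

$$
F_A(\cosh y)=\frac{\cos(Ay)}{\cosh(A\pi/2)},\qquad |\operatorname{Im}y|\le\pi/2,
$$

defines a holomorphic function on the right half-plane, continuous on its closure and bounded by one. On $[1,\infty)$ it is bounded by $1/\cosh(A\pi/2)$, while $F_A(\kappa)=\cosh(A\beta)/\cosh(A\pi/2)$. Taking $F(z)=F_A(z_g/b_g)$ and $A\to\infty$ shows that the exponent in (B1) is sharp.

Finally, $c|t_g|^2\le\psi_g(t_g)\le C|t_g|^2$. A linear choice $h=Ht_g$ then bounds $\kappa_g(t)$ away from zero.

**Part (ii).** At $t=L'u$, monotonicity of $\phi_g(x)/x^2$ gives

$$
b_g\le w\phi_g(u_g/w)\le\frac Tw\,T\phi_g(u_g/T).
\tag{B2}
$$

Thus $\kappa_g\ge w/T$. As $u_g\to0$, the minimizing $h$ tends to zero, where $\phi_g$ is asymptotically quadratic. Hence $\kappa_g\to w/T$, and Theorem 1 gives the rate.

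For general $t$ and Gaussian shocks, equal weights and the Cauchy–Schwarz inequality give $\kappa_g(t)\ge w/T$. If $w$ divides $T$, split the ages into $w$ equal blocks and let $h$ consist of the block sums of $t_g$. The square root of a real Lévy exponent is subadditive, so again $\psi_g(h)\le(T/w)\psi_g(t_g)$.

**Part (iii).** The lower bound follows from (ii). The bounds (A1) are uniform over $\Psi$. As in A.1, the truth $(G,\phi)$ and the fit $(\tilde G,\tilde\phi)$ have observable characteristic functions within some $\epsilon\ge1/n$, where $\mathbb E\epsilon\le C\sqrt{\log n/n}$.

*Recovering the shock exponent up to scale.* Fix a generation and drop its index. Let

$$
\Lambda(z)=\mathbb E_{\tilde G}e^{-vz},\qquad \chi=\tilde\phi\circ\phi^{-1},\qquad \ell(x)=\Lambda(2\chi(x)).
$$

Then $cx\le\chi(x)\le Cx$, the function $\ell$ is decreasing, and $\ell(1)\ge c$.

At the contrast $(s,-s,r,-r,0,\dots)$, the true characteristic function depends only on $\phi(s)+\phi(r)$. Comparing two such contrasts gives

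$$
|\Lambda(2\chi(x)+2\chi(y))-\Lambda(2\chi(x+y))|\le2\epsilon\qquad(x,y\ge0).
$$

Since $v\ge1$, the slope of $\log\Lambda$ is at most $-1$. Whenever $\ell(\bar x)\ge4\epsilon$ and $x+y\le\bar x$, it follows that

$$
|\chi(x+y)-\chi(x)-\chi(y)|\le\eta:=2\epsilon/\ell(\bar x).
$$

We now use the standard Hyers–Ulam argument. Let $\zeta(x)=\chi(x)-x\chi(\bar x)/\bar x$, and let $\zeta^*$ be the maximum of $|\zeta|$ on $[0,\bar x]$. Doubling gives $|\zeta(x)|\le(\zeta^*+\eta)/2$ for $x\le\bar x/2$. Also $|\zeta(x)+\zeta(\bar x-x)|\le\eta$. Together these imply $\zeta^*\le3\eta$.

Put $\lambda=\chi(1)$ and apply this bound with $\bar x=\max(x,1)$ at the point $\min(x,1)$. The result is

$$
|\chi(x)-\lambda x|\,\ell(x)\le C(1+x)\epsilon\qquad(x\ge0).
\tag{B3}
$$

If $\ell(\bar x)<4\epsilon$, then (B3) follows directly from $\chi(x)\le Cx$ and $\ell(1)\ge c$.

*Replacing $\tilde\phi$ by $\lambda\phi$.* Call $h$ *balanced* if, within each generation, its largest absolute entry occurs at least twice. For balanced $h$ with $|h|\le\log n$, put $z=\sum_s\tilde\phi(h_s)$ and $z'=\lambda\sum_s\phi(h_s)$ within one generation. Since $z\ge2\tilde\phi(h_s)$ for every $s$, (B3) yields

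$$
|z-z'|\,\Lambda(z)\le C\epsilon\log^2n .
$$

Let $\bar v=\log^3n$, so that $\tilde G(v>\bar v)\le C/n$. If $\bar v|z-z'|\le1$, then

$$
\mathbb E_{\tilde G}|e^{-vz}-e^{-vz'}|\le2\bar v|z-z'|\Lambda(z)+C/n\le C\epsilon\log^5n.
\tag{B4}
$$

Otherwise, shrink $h$ toward zero until $\bar v|z-z'|=1$. At that point both $\Lambda(z)$ and $\Lambda(z')$ are at most $C\epsilon\log^5n$. They are smaller at the original $h$, so the last bound in (B4) still holds.

Replacing $\tilde\phi_g$ by $\lambda_g\phi_g$ in both generations thus changes the fitted characteristic function by at most $C\epsilon\log^5n$ at every balanced $h$. For $|h|>\log n$, this follows from Gaussian decay.

*Continuation.* The modified fit is a model with the true exponents and rescaled intensities. The observable vectors

$$
h_g=(u_g/w)(1,\dots,1)+s_g(1,1,-1,-1,0,\dots),\qquad s_g\ge0,
$$

are balanced. Their exponents cover $[w\phi_g(u_g/w),\infty)$. By (B2), they cover the ray needed in (B1), with $\kappa=w/T$. Apply (B1) to the function used in (2). Since $L'u$ is also balanced, the original fit has error at most

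$$
C(\epsilon\log^5n)^{(2/\pi)\arcsin(w/T)}
$$

at every $L'u$. The Fourier inversion in A.1 completes the proof. ∎

### B.4 Proof of Proposition 3

Given the type, the proxy at noise level $s$ is $N(m_g,sv_gV_g^P/\kappa)$, independently across generations. Therefore

$$
\rho(s):=\mathbb E\hat\rho(s)=3\,\mathbb E\big[\operatorname{erf}(x_f/\sqrt s)\operatorname{erf}(x_c/\sqrt s)\big],
$$

where $x_f,x_c$ are real functions of three independent types. At $s=\kappa$ the right side equals $\rho$.

For $|\arg z|\le\pi/4$, the identity

$$
1-\operatorname{erf}z=\frac2{\sqrt\pi}e^{-z^2}\int_0^\infty e^{-x^2-2zx}\,dx
$$

gives $|\operatorname{erf}z|\le2$. Thus $H(y)=\rho(\cosh y)$ is holomorphic and bounded by 12 on $|\operatorname{Im}y|<\pi/2$, and $H(i\beta)=\rho$.

Let $\theta=\arcsin\kappa=\pi/2-\beta$. In $\int H(y)K(y-i\beta)\,dy$, split the sine into two exponentials. Move the positive-frequency term up toward $\operatorname{Im}y=\pi/2$; the pole contributes $H(i\beta)$. Move the other term to $\operatorname{Im}y=\beta-\theta$, crossing no pole. Both remaining integrals are at most $C_\kappa e^{-A\theta}$. Taking real parts shows that the bias is at most $C_\kappa n^{-\theta/\pi}$.

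The estimator is a U-statistic of order three. Its kernel is bounded by

$$
3\int|K(y-i\beta)|\,dy\le C_\kappa e^{A\beta}=C_\kappa n^{1/2-\theta/\pi}.
$$

For a kernel bounded by $\bar k$, Hoeffding's inequality bounds the probability of a deviation larger than $x$ by $2\exp\{-\lfloor n/3\rfloor x^2/(2\bar k^2)\}$. The claim follows. ∎

### B.5 Proof of Theorem 3

**Parts (i) and (ii).** Put $\bar\kappa=\min(\kappa,1/2)$ and $N=\lfloor\log n\rfloor$. For $r=0,1,2$, let $K^{(r)}_{g,j}$ be the convolution of $K_{g,j}$ with a centered normal law of variance $rV_g$. Convolution multiplies the integrand by $e^{-rV_gu^2/2}$, so

$$
\|K^{(r)}_{g,j}\|_\infty\le\frac{Ce^{(1-\bar\kappa-r/2)j}}{j+1}.
\tag{B5}
$$

For $j\ge1$, integrate the absolute value. For $j=0$, use the second mean value theorem and the uniform boundedness of $\int\sin(ux)\,du/u$ over intervals.

The sum $\sum_jK^{(2)}_{g,j}(x)$ is the expected sign of a normal variable with mean $x$ and variance $2V_g^P$. By (1), the bias consists only of the terms with $j+k>N$. Note that

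$$
\sum_{j+k=m}\frac1{(j+1)(k+1)}\to0\quad\text{as }m\to\infty.
$$

By (B5), the bias is therefore $o(n^{-\bar\kappa})$ and the kernel is uniformly $o(n^{1-\bar\kappa})$. The second- and third-order terms of the Hoeffding decomposition have standard deviation at most $C/n$ times the kernel bound. They too are $o(n^{-\bar\kappa})$.

Each first-order projection is an average over types of a sum

$$
\sum_{j+k\le N}\alpha_j\beta_k,\qquad \alpha_j=K^{(r)}_{f,j}(x),\quad \beta_k=K^{(r')}_{c,k}(y),\quad r,r'\ge1.
$$

If $\bar\kappa<1/2$, (B5) bounds this sum by $Cn^{1/2-\bar\kappa}$, which proves (i) in that case.

If $\bar\kappa=1/2$, the Fourier multipliers are nonincreasing. The series $\sum\alpha_j$ and $\sum\beta_k$ then converge, have uniformly bounded partial sums, and have terms bounded by $C/(j+1)$ and $C/(k+1)$. The part of the double sum with $j,k\le N/2$ is bounded and converges to the product of the series.

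Write $\bar\beta_k$ for the partial sums of $\sum\beta_k$. The part with $j>N/2$ is

$$
\sum_{N/2<j\le N}\alpha_j\bar\beta_{N-j}
=\bar\beta_\infty\sum_{N/2<j\le N}\alpha_j
+O\Big(\frac1N\sum_{k\le N/2}|\bar\beta_k-\bar\beta_\infty|\Big).
$$

It is uniformly bounded and tends to zero. The part with $k>N/2$ is symmetric. (This is Hardy's argument for Cauchy products.) The first-order projections are therefore uniformly bounded and converge pointwise, hence in $L^2$. This proves (i), and the central limit theorem gives (ii).

**Part (iii).** By symmetry, suppose $\kappa=V_f^P/V_f$, and write $V=V_f$ and $V^P=V_f^P$. Let $\mathcal I$ be the information matrix for $a_f$ in the observed years, and write $m_f=\xi'a_f$. Restrict profiles to

$$
a_f=m\,\frac{\mathcal I^{-1}\xi}{\xi'\mathcal I^{-1}\xi},\qquad m\in\mathbb R.
$$

Then $m_f=m$, and $Z_f\sim N(m,V)$ is sufficient for $m$ in the father's data. Give the child a flat profile at level $\sigma\in\{-1,1\}$.

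Take $N(0,R)$ times the uniform law on $\{-1,1\}$ as a reference law for $(m,\sigma)$. Consider relative densities proportional to

$$
1\pm\tfrac12\cos(Um)+\tfrac j2\,\sigma\sin(Um),\qquad j=0,1,
$$

with the same sign for both values of $j$. The marginals of $m$ and $\sigma$ do not depend on $j$. Under the reference law,

$$
|\mathbb E[\sin(Um)\mid Z_f]|\le\exp\Big\{-\frac{U^2RV}{2(R+V)}\Big\}.
$$

Choose $U$ so that $U^2RV/(R+V)=\log n$. The $\chi^2$ divergence is then $O(1/n)$, even if $\sigma$ is revealed.

Let $m,m'$ be independent $N(0,R)$ variables, and let $\Xi$ be $m-m'$ plus independent $N(0,2V^P)$ noise. By (1), the two values of $\rho$ differ by

$$
\mathbb E\big[\sin(Um)\,\{1\pm\tfrac12\cos(Um')\}\operatorname{sgn}\Xi\big]
$$

times a factor bounded away from zero. For one choice of sign, this expectation is at least $|J|/2$ in modulus, where $J=\mathbb E[\sin(Um)\cos(Um')\operatorname{sgn}\Xi]$.

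Since $m+m'$ is symmetric and independent of $\Xi$, we have $J=\frac12\mathbb E[\sin(U(m-m'))\operatorname{sgn}\Xi]$. Conditioning on $\Xi$ gives

$$
J=\frac12\exp\Big\{-\frac{U^2RV^P}{R+V^P}\Big\}\,
\mathbb E\Big[\sin\frac{UR|\Xi|}{R+V^P}\Big].
$$

Integration by parts shows that the last expectation is asymptotic to a positive constant divided by $U$. Le Cam's lemma therefore bounds the minimax risk below by

$$
c_R(\log n)^{-1/2}\,n^{-\kappa(R+V)/(R+V^P)}.
$$

Letting $R\to\infty$ and combining with (i) proves (iii). ∎
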